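\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Perc}{\mathsf{Perceptron}}
\newcommand{\Resc}{\mathsf{Rescale}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}

\title{The Statistical Query Complexity of Learning Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many statistical queries are needed to learn a halfspace under an arbitrary distribution. For examples with $d$ integer coordinates of $b$ bits each, we give a polynomial-time algorithm that makes $\tilde O(d^2b)$ queries of inverse-polynomial tolerance, with no assumption on the margin or the weights. Under Massart noise of rate $\eta$, it reaches error $\eta+\epsilon$ with $\tilde O(d^2b/\epsilon^2)$ queries. The smallest count that we know how to obtain from earlier methods is $\tilde O(d^3b)$, by cutting planes. We also prove that $\tilde\Omega(d^2b)$ queries are necessary, even without noise and for learners with unlimited time and arbitrary hypotheses. In particular, the query complexity on the Boolean cube is $\tilde\Theta(d^2)$, and the dependence on the bit complexity cannot be removed. The algorithm is a rescaled perceptron whose rescaling steps are charged to the volume of the lattice of the examples.
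\end{abstract}

\section{Introduction}

In the statistical query (SQ) model of \cite{Kea98}, a learner does not see examples. It names a bounded function of a labeled example and receives the mean of that function, up to a tolerance $\tau$. An algorithm of this kind can be run under random label noise \cite{Kea98}, with local differential privacy \cite{KLNRS11}, or with little communication per example \cite{SVW16}. In each of these simulations, the cost grows with the number of queries.

Halfspaces are a central example of a class that is learnable in this model. For points with $d$ integer coordinates of $b$ bits, the algorithms of \cite{BFKV98,DV08} can be implemented with $\mathrm{poly}(d,b)$ queries of inverse-polynomial tolerance. The optimal polynomial has not been determined. The margin $\rho$ of such a halfspace is only guaranteed to satisfy $\log\frac1\rho=O(d(b+\log d))$, and it can be $2^{-\Omega(d\log d)}$ already on the Boolean cube \cite{Has94}. A cutting-plane method therefore makes $\tilde O(d\log\frac1\rho)=\tilde O(d^2b)$ cuts. Each cut is an average of misclassified points and costs about $d$ queries, for a total of $\tilde O(d^3b)$. In the other direction, counting arguments give lower bounds that are about linear in the VC dimension $d+1$ \cite{AD98}. They also leave open whether $b$ has to appear at all. It does not appear in the sample complexity of efficient learning, even under Massart noise \cite{DKT21}.

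We close this gap. The answer is $d^2b$, up to logarithmic factors.

\subsection{Our contribution}\label{sec:contribution}

Let $\X=\{0,\dots,2^b-1\}^d$, so that $b=1$ gives the Boolean cube. The notation $\tilde O$ and $\tilde\Omega$ hides powers of $\log(db/\epsilon)$. Our first result is an algorithm. It also tolerates Massart noise, in which the label of each point is flipped with an unknown probability of at most $\eta$.

\begin{thm}\label{thm:upper}
Let $0\le\eta<\frac12$ and $0<\epsilon\le\frac12$. There is a randomized polynomial-time algorithm that, for every halfspace and every distribution on $\X$ with Massart noise of rate at most $\eta$, makes $\tilde O(d^2b/\epsilon^2)$ statistical queries of tolerance $(\epsilon/db)^{O(1)}$ and outputs a hypothesis with expected error at most $\eta+\epsilon$. When $\eta=0$, the number of queries can be reduced to $O\big(d^2b\,\log^7(2db)\log\frac1\epsilon\big)$.
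\end{thm}

For constant $\epsilon$, the algorithm estimates only $\tilde O(db)$ vector averages. Up to logarithmic factors this is the number of bits in a single example, and it is a factor $d$ below the number of cuts above. As in \cite{BFKV98,DGT19}, the hypothesis need not be a halfspace.

Our second result is a matching lower bound, which places no restriction on the hypothesis or on the running time.

\begin{thm}\label{thm:lower}
There is a constant $C$ such that the following holds whenever $0<\tau\le\frac12$ and $d\ge C\log\frac{db}{\tau}$. For every randomized learner that makes at most
\[
\frac{d^2b}{C\log^2(db/\tau)}
\]
queries, there are a noiseless halfspace instance on $\X$ and an oracle of tolerance $\tau$ on which the expected error of the learner is at least $\frac12-\tau$.
\end{thm}

Thus, for $b$ and $1/\epsilon$ polynomial in $d$ and $\epsilon\le\frac14$, learning noiseless halfspaces to error $\epsilon$ with inverse-polynomial tolerance takes $\tilde\Theta(d^2b)$ queries. Taking $b$ to be a large power of $d$ shows that no SQ learner has both its number of queries and its inverse tolerance bounded by a polynomial in $d$ alone. We do not claim that the tolerance in Theorem \ref{thm:upper}, or its factor $1/\epsilon^2$ under noise, is optimal. We also do not know whether a learner that must output a halfspace can match the bound.

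\subsection{Our techniques}\label{sec:techniques}

The algorithm follows the plan of \cite{BFKV98}: apply a linear map to the examples, discard outliers, classify the points that are far from some hyperplane, and continue with the rest. The integrality of the examples limits the total amount of rescaling to about $db$ doublings of a determinant, as in the outlier removal of \cite{BFKV98,DV04}. The difficulty is to spend only $\tilde O(d)$ queries per doubling. Estimating the second moment matrix $\Sigma$ of the remaining points once already costs about $d^2$ queries. Moreover, $\Sigma$ can have exponentially small eigenvalues, which approximate queries do not distinguish from zero.

We never estimate $\Sigma$ or identify its kernel. We multiply a random vector by $I-\Sigma$ a logarithmic number of times and stretch the examples along the result. Stretching along the kernel does no harm. If $\Sigma$ has a small positive eigenvalue, then with constant probability the step increases the volume of the lattice inside the span of the remaining points by a constant factor. The algorithm does not know this span, which is used only in the analysis.

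If $\Sigma$ has no small positive eigenvalue, a perceptron started from a random vector finds, in polylogarithmically many steps, a region that it classifies well. The region may have small probability, but it carries an inverse-polylogarithmic amount of $\tr\Sigma$. Only stretching replenishes the trace, and we charge every such increase to the lattice volume. A single budget of $\tilde O(db)$ then pays for the rescaling steps, the classification steps and the outliers.

For the lower bound we hide a vector $a$ with about $d/2$ entries, each having about $db/2$ bits. An example consists of a sparse vector $g$ and the digits of $\ip ag$, with the label added to the last digit. We show that nearly $d$ adaptive queries can be answered using only logarithmically many further bits of each entry of $a$. The label stays hidden until these bits run out.

\subsection{Related work}

\textbf{Perceptron algorithms and rescaling.} Perceptron updates by averages of misclassified points go back to \cite{Byl94,BFKV98}. The random start that we use is from the modified perceptron of \cite{BFKV98}, and our outlier threshold has essentially the size shown to suffice in \cite{DV04}. Rescaled perceptrons for linear programming were introduced in \cite{DV08} and improved in \cite{HR17}; see \cite{BF15} for the SQ version of the former. A recent variant, designed for differential privacy, solves a system with $b$-bit coefficients using $\tilde O(d^3b)$ noisy averages \cite{ENNV26}. These algorithms solve the stronger problem of finding one separating vector. Determinant potentials that survive a drop in dimension are used in \cite{DVZ20}, and lattice volumes in \cite{Jia22}. An SQ implementation of the center-of-gravity method is given in \cite{FGV17}.

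\textbf{Massart noise.} The first efficient distribution-free learner with error $\eta+\epsilon$ is due to \cite{DGT19}. It was made proper in \cite{CKMY20}, and its sample complexity was made independent of $b$ in \cite{DKT21}. Our perceptron update is the gradient of the leaky ReLU used in these works, weighted by the inverse margin as in \cite{CKST24}, and restricted to one region at a time.

\textbf{Statistical query lower bounds.} Dimension parameters characterize SQ complexity up to polynomial factors \cite{BFJKMR94,Fel17}, so they do not give the exponent. The SQ dimension of halfspaces under any fixed distribution is $O(d^2)$ \cite{She08}, independently of $b$. Our hard instances vary the distribution together with the halfspace.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Let $n=d+1$, and for $x\in\X$ let $\tx=(x,1)\in\Z^n$. For $S\subseteq\X$, we write $\one_S$ and $\Pr[S]$ for the indicator and the probability of the event $x\in S$.

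\textbf{Halfspaces.} A halfspace is a function $f(x)=\sign\ip{w^*}{\tx}$. Since $\X$ is finite, we may assume that $\ip{w^*}{\tx}\ne0$ on $\X$. An instance with noise rate at most $\eta$ is a distribution on pairs $(x,y)\in\X\times\{\pm1\}$ such that $\Pr[y\ne f(x)\mid x]\le\eta$ for every $x$ in the support. The error of a hypothesis $h:\X\to\{\pm1\}$ is $\err(h)=\Pr[h(x)\ne y]$.

\textbf{Statistical queries.} An oracle of tolerance $\tau$ answers a query $\phi:\X\times\{\pm1\}\to[-1,1]$ with any number within $\tau$ of $\E\phi(x,y)$. Its answer may depend on the whole history. The expected error of a learner is taken over its own coins.

\textbf{Random signs and lattices.} Let $V\subseteq\R^n$ be spanned by integer vectors, and let the columns of $W$ be a basis of the lattice $V\cap\Z^n$. For an invertible matrix $B$, put $\vol_B(V)=\det(W^\top B^\top BW)^{1/2}$, with $\vol_B(\{0\})=1$. We use two standard facts, which are proved in Appendix \ref{app:facts}.

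\begin{fact}\label{fact:signs}
If $e\in\R^n$ is a unit vector and $\xi$ is uniform in $\{\pm1\}^n$, then $\Pr[\ip e\xi\ge\frac12]\ge\frac3{32}$.
\end{fact}

\begin{fact}\label{fact:lattice}
Let $V'\subseteq V$ be subspaces spanned by integer vectors. Then $\vol_I(V)\ge1$. If $V$ is spanned by $V'$ together with integer vectors $v$ that satisfy $\|Bv\|\le H$, then $\vol_B(V)\le H^{\dim V-\dim V'}\vol_B(V')$.
\end{fact}

\section{A Rescaled Perceptron with Few Queries}\label{sec:upper}

\subsection{Algorithm}

Algorithm \ref{alg:main} maintains a \emph{state} $(B,S)$, where $B$ is an invertible matrix and $S\subseteq\X$ is the set of points on which the hypothesis is not yet defined. Given a state, we write
\[
z=B\tx,\qquad \Sigma=\E[\one_S\,zz^\top],\qquad P=\text{the orthogonal projection onto the range of }\Sigma .
\]
Note that $Pz=z$ for every $x\in S$ of positive probability. Each iteration calls two procedures on the current state. Algorithm \ref{alg:perc} looks for a region $R$ that can be classified, and Algorithm \ref{alg:resc} stretches the examples in one direction. We then remove $R$, together with the points that have become too long.

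We may assume that $\epsilon$ is a power of two. Let $C_0$ be a sufficiently large integer constant, and set
\[
\ell=\Big\lceil\log_2\frac{nb}\epsilon\Big\rceil,\qquad
\beta=\frac{C_0n(b+\ell)}{\epsilon},\qquad
G=n\log_2\big(2^{b+1}n\sqrt{n\beta}\big),\qquad
k=C_0\ell,\qquad \kappa=\frac1{2k}.
\]
Here $\beta$ is the outlier threshold, $G$ is the rescaling budget, and eigenvalues below $\kappa$ count as small. Let $\Theta$ be the set of powers of two in $[\sqrt\kappa/16,\,2\sqrt{n\beta}]$ and let $J=|\Theta|$. Finally, set
\[
N=\lceil2^{15}GJk\rceil,\qquad T=32N,\qquad
K=\Big\lceil\frac{32Jk\ln(16\sqrt n)}{\epsilon^2}\Big\rceil,\qquad
\delta=\frac1{4TKk}.
\]
We have $G=O(n(b+\ell+\log C_0))$, while $J$ and $\log T$ are $O(\ell+\log C_0)$. Hence, for large $C_0$,
\begin{equation}\label{eq:params}
3G\le\epsilon\beta,\qquad
(3/4)^k\sqrt n+k\delta\le\frac1{2T},\qquad
K\delta,\ k\delta\le\frac18,\qquad
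2\delta\le\frac{\kappa}{256J},\qquad
4T\delta\le\epsilon .
\end{equation}
To \emph{estimate} a scalar or vector expectation means to compute it to within $\delta$ in norm. Estimates are marked with a hat.

\begin{algorithm}[t]
\caption{Learning a halfspace}\label{alg:main}
\begin{algorithmic}[1]
\STATE $B\gets(2^{b+1}n)^{-1}I$; \ $S\gets\X$
\FOR{$i=1,\dots,T$}
\STATE Draw $\xi$ uniformly from $\{\pm1\}^n$
\STATE $(R,u)\gets\Perc(B,S,\xi)$; \ $B'\gets\Resc(B,S,\xi)$
\STATE $O\gets\{x\in S\setminus R:\|B'\tx\|^2>\beta\}$
\STATE Define $h(x)=\sign\ip u{B\tx}$ on $R$ and $h(x)=1$ on $O$
\STATE $B\gets B'$; \ $S\gets S\setminus(R\cup O)$
\ENDFOR
\STATE Define $h(x)=1$ on $S$ and return $h$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\Perc(B,S,\xi)$}\label{alg:perc}
\begin{algorithmic}[1]
\STATE $u\gets\xi$
\FOR{$j=1,\dots,K$}
\STATE For each $\theta\in\Theta$, let $R_\theta=\{x\in S:|\ip uz|\ge\theta\}$ and estimate $\theta^2\Pr[R_\theta]$
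\STATE Choose the $\theta$ with the largest estimate, and let $R=R_\theta$
\STATE Estimate $p=\Pr[R]$ and $q=\Pr[x\in R,\ y\ne\sign\ip uz]$
\STATE If $\hat q\le(\eta+\epsilon)\hat p+2\delta$, return $(R,u)$\label{line:test}
\STATE Estimate $g=\E\Big[\one_R\cdot\dfrac{\theta^2}{|\ip uz|}\cdot\dfrac{y-(1-2\eta)\sign\ip uz}{2}\cdot z\Big]$ and set $u\gets u+\epsilon\hat g$\label{line:update}
\ENDFOR
\STATE Return $(\emptyset,u)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\Resc(B,S,\xi)$}\label{alg:resc}
\begin{algorithmic}[1]
\STATE $u\gets\xi$
\FOR{$j=1,\dots,k$}
\STATE Estimate $g=\Sigma u=\E[\one_S\ip uz z]$ and set $u\gets u-\hat g$
\ENDFOR
\STATE Estimate $\sigma=u^\top\Sigma u=\E[\one_S\ip uz^2]$, and replace $\hat\sigma$ by $\max\{\hat\sigma,0\}$
\STATE Let $\mu$ be the largest power of two such that $c:=2\mu+\mu^2\|u\|^2\le\frac1{8(1+\hat\sigma)}$
\STATE Return $(I+\mu uu^\top)B$
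\end{algorithmic}
\end{algorithm}

\subsection{Query analysis}

Call a state \emph{valid} if $\|z\|^2\le\beta$ for all $x\in S$ and $\|\Sigma\|\le1$. Suppose that the state is valid and $\|u\|\le2\sqrt n$. Then every function averaged in Algorithms \ref{alg:perc} and \ref{alg:resc} is bounded by $4n\beta$ in each coordinate. One query of tolerance $\tau=\delta/(8n^2\beta)$ per coordinate therefore gives the required estimate, even after we round the answers to $O(\ell)$ bits.

\begin{prop}\label{prop:queries}
Every state reached by Algorithm \ref{alg:main} is valid. The algorithm runs in polynomial time and makes $O(d^2b\,\ell^7/\epsilon^2)$ queries of tolerance $\tau=(\epsilon/db)^{O(1)}$.
\end{prop}

The proposition follows from one lemma about each procedure.

\begin{lem}\label{lem:step}
In a valid state, every iterate of $\Perc$ has norm at most $2\sqrt n$. Whenever Line \ref{line:update} is reached,
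\[
\|P(u+\epsilon g)\|^2\le\|Pu\|^2-\epsilon^2\theta^2p .
\]
The returned pair satisfies $\Pr[x\in R,\ y\ne\sign\ip uz]\le(\eta+\epsilon)\Pr[R]+4\delta$.
\end{lem}

\begin{proof}
Assume inductively that the current iterate has norm at most $2\sqrt n$, so that the estimates are accurate. Recall that $\eta+\epsilon\le1$. If the test in Line \ref{line:test} passes, then $q\le(\eta+\epsilon)p+4\delta$. If it fails, then $q\ge(\eta+\epsilon)p$, and hence
\[
\ip ug=\frac{\theta^2}2\,\E\big[\one_R\,(y\sign\ip uz-1+2\eta)\big]=-\theta^2(q-\eta p)\le-\epsilon\theta^2p .
\]
The coefficient of $z$ in the definition of $g$ is at most $\theta\one_R$ in absolute value. By Cauchy--Schwarz, $\ip vg\le\theta\sqrt p\,\sqrt{v^\top\Sigma v}\le\theta\sqrt p$ for every unit vector $v$. Thus $\|g\|^2\le\theta^2p$, and
\[
2\epsilon\ip ug+\epsilon^2\|g\|^2\le-\epsilon^2\theta^2p .
\]
Since $Pg=g$, this proves the inequality in the statement. It also gives $\|u+\epsilon g\|\le\|u\|$. The norm of the iterate therefore grows by at most $\delta$ per step and stays below $\sqrt n+K\delta\le2\sqrt n$.
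\end{proof}

\begin{lem}\label{lem:rescale}
In a valid state, every iterate of $\Resc$ has norm at most $2\sqrt n$, and the final values satisfy
\begin{equation}\label{eq:rescale}
\|u-(I-\Sigma)^k\xi\|\le k\delta,\qquad
\frac1{32(2+\sigma)}\le c\le\frac18,\qquad
c\sigma\le\frac18 .
\end{equation}
Let $B'$ be the output, and let $\Sigma'=\E[\one_S(B'\tx)(B'\tx)^\top]$. Then $\|z\|^2\le\|B'\tx\|^2\le n\beta$ on $S$, and
\[
\|\Sigma'\|\le\max\Big\{\|\Sigma\|,\frac12\Big\}+\frac1{2T}.
\]
\end{lem}

\begin{proof}
Since $0\preceq I-\Sigma\preceq I$, the estimation errors add up to at most $k\delta$. This gives the norm bound and the first part of \eqref{eq:rescale}. The remaining parts hold because $|\hat\sigma-\sigma|\le1$ and because doubling $\mu$ at most quadruples $c$. We have $(I+\mu uu^\top)^2=I+cuu^\top$, so
\begin{equation}\label{eq:norm}
\|B'\tx\|^2=\|z\|^2+c\ip uz^2 .
\end{equation}
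On $S$ this is at most $\beta(1+n/2)\le n\beta$.

The matrix $\Sigma'$ has the same eigenvalues as $\Sigma^{1/2}(I+cuu^\top)\Sigma^{1/2}=\Sigma+cvv^\top$, where $v=\Sigma^{1/2}u$ and $\|v\|^2=\sigma$. Let $Q$ be the projection onto the eigenspaces of $\Sigma$ with eigenvalue at least $\frac14$. Write $v_1=Qv$ and $v_0=v-v_1$. By \eqref{eq:rescale} and \eqref{eq:params},
\[
\|v_1\|\le\|Qu\|\le(3/4)^k\sqrt n+k\delta\le\frac1{2T}.
\]
The matrix $\Sigma+cv_0v_0^\top$ agrees with $\Sigma$ on the range of $Q$. On the orthogonal complement it has norm at most $\frac14+c\sigma\le\frac12$. Finally,
\[
c\,\|vv^\top-v_0v_0^\top\|\le3c\|v\|\|v_1\|=3\sqrt c\,\sqrt{c\sigma}\,\|v_1\|\le\frac1{2T}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:queries}]
Initially $\|z\|\le\frac12$ on $\X$, so $\|\Sigma\|\le\tr\Sigma\le\frac14$. Removing points from $S$ can only decrease the second moment matrix in the semidefinite order. By Lemma \ref{lem:rescale} and induction, $\|\Sigma\|\le\frac12+\frac i{2T}\le1$ after $i$ iterations. The removal of $O$ maintains $\|z\|^2\le\beta$ on $S$. Hence every state is valid.

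An iteration makes at most $K(J+2+n)+kn+1$ queries. Since $T=O(n(b+\ell)\ell^2)$ and $K=O(\ell^3/\epsilon^2)$, the total is $O(d^2b\,\ell^7/\epsilon^2)$. The vectors $u$ and the numbers $\mu$ have $O(\ell)$-bit entries, so the entries of $B$ have polynomially many bits. Membership in $S$ is decided by evaluating the earlier rules in order. Thus the queries and the hypothesis can be evaluated in polynomial time.
\end{proof}

\subsection{Error analysis}

We now show that the hypothesis is accurate.

\begin{prop}\label{prop:error}
Algorithm \ref{alg:main} outputs a hypothesis with expected error at most $\eta+4\epsilon$.
\end{prop}

Let $R_i$ and $O_i$ be the sets removed in iteration $i$. We measure the progress of this iteration by
\[
\Delta_i=\log_2\big(1+c\|Pu\|^2\big)
\qquad\text{and}\qquad
\Gamma_i=\E\big[\one_{R_i}\|z\|^2\big].
\]
Here $c$ and $u$ are the final values in $\Resc$, while $P$ and $z$ refer to the state at the start of the iteration. The first two lemmas bound the total progress in every execution.

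\begin{lem}\label{lem:volume}
$\sum_i\Delta_i\le2G$.
\end{lem}

\begin{lem}\label{lem:trace}
$\sum_i\Gamma_i+\beta\sum_i\Pr[O_i]\le3G$.
\end{lem}

The next two lemmas show that one of the procedures is likely to make progress as long as $\Sigma\ne0$. In both, we condition on everything before iteration $i$, and the probability is over $\xi$.

\begin{lem}\label{lem:thin}
If $\Sigma$ has an eigenvalue in $(0,\kappa)$, then $\Delta_i\ge2^{-13}$ with probability at least $\frac3{32}$.
\end{lem}

\begin{lem}\label{lem:thick}
If $\Sigma\ne0$ and $\Sigma$ has no eigenvalue in $(0,\kappa)$, then $\Gamma_i\ge\frac{\kappa}{8J}$ with probability at least $\frac3{32}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:error}]
Call iteration $i$ \emph{productive} if $\Delta_i\ge2^{-13}$ or $\Gamma_i\ge\kappa/(8J)$. By Lemmas \ref{lem:volume} and \ref{lem:trace}, the number of productive iterations is at most $2^{14}G+48GJk\le N$.

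Let $Z_i$ indicate that iteration $i$ is productive or starts with $\Pr[S]=0$. Since $\tx\ne0$, the condition $\Pr[S]>0$ implies $\Sigma\ne0$. By Lemmas \ref{lem:thin} and \ref{lem:thick}, $\sum_iZ_i$ stochastically dominates a binomial variable with $T$ trials and mean $3N$. If $\Pr[S]>0$ at the end, then $\sum_iZ_i\le N$. By a Chernoff bound this has probability at most $e^{-2N/3}\le\epsilon$.

Otherwise, the disjoint sets $R_i$ and $O_i$ cover the support. By Lemma \ref{lem:step}, the errors on the sets $R_i$ have total probability at most $\eta+\epsilon+4T\delta\le\eta+2\epsilon$. By Lemma \ref{lem:trace} and \eqref{eq:params}, the sets $O_i$ have total probability at most $3G/\beta\le\epsilon$. Adding the three contributions proves the proposition.
\end{proof}

It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{lem:volume}]
For a state $(B,S)$, let $V$ be the span of the vectors $\tx$ over all $x\in S$ of positive probability. The range of $\Sigma$ is $BV$. Let $H=\sqrt{n\beta}$, and consider the potential
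\[
\Psi=\log_2\vol_B(V)-\dim V\cdot\log_2H .
\]
By Fact \ref{fact:lattice}, the initial state has $\vol_B(V)\ge(2^{b+1}n)^{-\dim V}$, and so $\Psi\ge-G$. The same fact with $V'=\{0\}$ shows that $\Psi\le0$ in every valid state.

We split iteration $i$ into two steps. First we replace $B$ by $B'$ and keep $S$. Let $W$ be a basis matrix of $V\cap\Z^n$ and let $Y=BW$, so that $P=Y(Y^\top Y)^{-1}Y^\top$. The matrix determinant lemma gives
\[
\vol_{B'}(V)^2=\det\big(Y^\top(I+cuu^\top)Y\big)=\vol_B(V)^2\,\big(1+c\|Pu\|^2\big).
\]
Thus $\Psi$ increases by $\Delta_i/2$. This also holds when $V=\{0\}$, since then $\Delta_i=0$.

Next we remove $R_i\cup O_i$, which replaces $V$ by a subspace $V'$. By Lemma \ref{lem:rescale}, every point of the old set $S$ has $\|B'\tx\|\le H$. Fact \ref{fact:lattice} then shows that this step does not decrease $\Psi$. Summing over the iterations gives $\sum_i\Delta_i/2\le G$.
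\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
We follow $\tr\Sigma$ through the same two steps. By \eqref{eq:norm}, replacing $B$ by $B'$ increases the trace by $c\sigma$. Since $\sigma\le\|Pu\|^2$ and $c\sigma\le\frac18$, we have
\[
c\sigma\le\min\{1,c\|Pu\|^2\}\le\Delta_i .
\]
Removing $R_i$ then decreases the trace by $\E[\one_{R_i}\|B'\tx\|^2]\ge\Gamma_i$, and removing $O_i$ decreases it by at least $\beta\Pr[O_i]$. The trace starts at most $\frac14$ and is never negative. By Lemma \ref{lem:volume}, the total decrease is at most $\frac14+2G\le3G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
Let $e$ be a unit eigenvector with eigenvalue in $(0,\kappa)$. It lies in the range of $\Sigma$. By Fact \ref{fact:signs}, it suffices to consider the event $\ip e\xi\ge\frac12$. On this event, \eqref{eq:rescale} and $(1-\kappa)^k\ge\frac12$ give
\[
\|Pu\|\ge\ip eu\ge\frac14-k\delta\ge\frac18 .
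\]
Using \eqref{eq:rescale} again, together with $\sigma\le\|Pu\|^2$, we get
\[
c\|Pu\|^2\ge\frac{\|Pu\|^2}{32(2+\|Pu\|^2)}\ge\frac1{32\cdot129}\ge2^{-13}.
\]
The lemma follows because $\log_2(1+t)\ge\min\{1,t\}$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
For every $x\in S$ of positive probability, $\ip{PB^{-\top}w^*}{z}=\ip{w^*}{\tx}\ne0$. Let $e$ be the unit vector in the direction of $PB^{-\top}w^*$. Then $\sign\ip ez=f(x)$ for all such $x$. By Fact \ref{fact:signs}, it suffices to consider the event $\ip e\xi\ge\frac12$.

We first show that the iterates stay correlated with $e$. The noise assumption gives $f(x)\,\E[y\mid x]\ge1-2\eta$, and hence
\[
f(x)\cdot\E\big[y-(1-2\eta)\sign\ip uz\ \big|\ x\big]\ge0 .
\]
Therefore $\ip eg\ge0$ in every update, and every iterate satisfies
\begin{equation}\label{eq:corr}
\|Pu\|\ge\ip eu\ge\frac12-K\delta\ge\frac14 .
\end{equation}

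Next we show that the chosen region is large. By the assumption on the eigenvalues, $u^\top\Sigma u\ge\kappa\|Pu\|^2\ge\kappa/16$. The smallest element of $\Theta$ is below $\sqrt\kappa/8$, and $|\ip uz|\le2\sqrt{n\beta}$ on $S$. Rounding $|\ip uz|$ down to a power of two gives
\[
u^\top\Sigma u\le\frac\kappa{64}+4\sum_{\theta\in\Theta}\theta^2\Pr[R_\theta].
\]
So some $\theta\in\Theta$ has $\theta^2\Pr[R_\theta]\ge3\kappa\|Pu\|^2/(16J)$. Choosing $\theta$ from the estimates loses at most $2\delta$, which is at most $\kappa\|Pu\|^2/(16J)$ by \eqref{eq:params} and \eqref{eq:corr}. The chosen threshold thus satisfies
\begin{equation}\label{eq:large}
\theta^2p\ge\frac{\kappa\|Pu\|^2}{8J}.
\end{equation}

Suppose that the test in Line \ref{line:test} fails in all $K$ steps. By Lemma \ref{lem:step} and \eqref{eq:large}, each update multiplies $\|Pu\|$ by at most $\exp(-\epsilon^2\kappa/(16J))$ and then adds at most $\delta$. By the choice of $K$, the last iterate has $\|Pu\|\le\frac1{16}+K\delta<\frac14$. This contradicts \eqref{eq:corr}, so the test passes in some step.

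Every point of positive probability in the returned region has $\theta\le|\ip uz|\le\|Pu\|\|z\|$. By \eqref{eq:large}, $\Gamma_i\ge\theta^2p/\|Pu\|^2\ge\kappa/(8J)$.
\end{proof}

\subsection{Putting it all together}

In the noiseless case, we reduce the dependence on $\epsilon$ by standard boosting \cite{Fre95,AD98}. A proof of the version we need is in Appendix \ref{app:boost}.

\begin{lem}\label{lem:boost}
Suppose that noiseless instances can be learned to expected error $\frac14$ with $Q$ queries of tolerance $\tau\le1$. Then they can be learned to expected error $\epsilon$ with $O(Q\log\frac1\epsilon)$ queries of tolerance $\tau\epsilon^{O(1)}$. The reduction takes polynomial time.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Propositions \ref{prop:queries} and \ref{prop:error} with a power of two in $[\epsilon/8,\epsilon/4]$ in place of $\epsilon$. For $\eta=0$, apply them with $\frac1{16}$ in place of $\epsilon$, and then use Lemma \ref{lem:boost}.
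\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We construct a family of noiseless instances indexed by a vector $a$, and an oracle that reveals the digits of $a$ slowly. This section does not use the parameters of Section \ref{sec:upper}.

\subsection{The hard instances}

Set
\[
m=\Big\lfloor\frac d2\Big\rfloor,\qquad
M=\Big\lceil\frac{24bm^2}{\tau^3}\Big\rceil,\qquad
r=2\Big\lfloor\frac m{6\ln M}\Big\rfloor,\qquad
L=\Big\lfloor\log_M\frac{2^{bm}}m\Big\rfloor,\qquad
\gamma=\frac mM .
\]
We have $\log M=O(\log\frac{db}\tau)$. Under the assumption of Theorem \ref{thm:lower} with $C$ large, $m,r,L\ge2$ and
\begin{equation}\label{eq:count}
rL-1=\Omega\Big(\frac{d^2b}{\log^2(db/\tau)}\Big).
\end{equation}

For $a\in\{0,\dots,M^L-1\}^m$, define a distribution $D_a$ as follows. Draw $g\in\{0,1\}^m$ with independent entries, each equal to $1$ with probability $1/r$. Draw $y\in\{\pm1\}$ uniformly and independently, and let
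\[
Z=\ip ag+\one[y=1].
\]
Then $0\le Z\le m(M^L-1)+1<2^{bm}$. The example $x\in\X$ consists of $g$, the $m$ digits of $Z$ in base $2^b$, and one further zero if $d$ is odd. We have $y=\sign(Z-\ip ag-\frac12)$, and $Z$ is a linear function of its digits. So $D_a$ is a noiseless halfspace instance. We regard a query as a function $\phi(g,Z,y)$, and write $F_\phi(a)$ for its mean under $D_a$.

\subsection{The oracle}

Write each entry of $a$ with $L$ digits in base $M$. For $0\le i\le L$, let $\mathcal B_i(a)$ be the set of vectors that agree with $a$ in the leading $i$ digits of every entry. We call it a \emph{box of level $i$}. It is a product of $m$ integer intervals, each of size $M^{L-i}$. For a box $\mathcal B$, define
\[
\bar F_\phi(\mathcal B)=\E_{a'\in\mathcal B}\,\E_{g,y}\,\phi(g,\ip{a'}g,y),
\]
where $a'$ is uniform in $\mathcal B$. In this expression the label is independent of the example.

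Divide the queries into consecutive phases $0,1,\dots,L-1$ of $r$ queries each. The \emph{ideal answer} to a query $\phi$ in phase $i$ is $\bar F_\phi(\mathcal B_{i+1}(a))$, rounded to a nearest multiple of $\tau$ with a fixed rule for ties. The oracle for $D_a$ gives the ideal answer if it is within $\tau$ of $F_\phi(a)$, and gives $F_\phi(a)$ otherwise. This is always an oracle of tolerance $\tau$.

\subsection{Analysis}

Call a query $\phi$ in phase $i$ \emph{bad for $a$} if $|F_\phi(a)-\bar F_\phi(\mathcal B_{i+1}(a))|>\tau/2$. A query that is not bad receives the ideal answer.

\begin{prop}\label{prop:ideal}
Fix a deterministic algorithm that makes at most $rL$ queries, and draw $a$ uniformly. With probability at least $1-\tau$, the algorithm asks no query that is bad for $a$.
\end{prop}

The main step is a tail bound for one fixed query. It is strong enough for a union bound over a whole phase of adaptive queries.

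\begin{lem}\label{lem:tail}
Fix a query $\phi$ and a box $\mathcal B$ of level $i<L$. For $a$ uniform in $\mathcal B$,
\[
\Pr\Big[|F_\phi(a)-\bar F_\phi(\mathcal B_{i+1}(a))|>\frac\tau2\Big]\le\Big(\frac{8\gamma}\tau\Big)^r .
\]
\end{lem}

\begin{proof}
Let $s=M^{L-i}$. Given $a$, draw $a'$ uniformly from $\mathcal B_{i+1}(a)$. The pairs $(a_j,a_j')$ are independent over $j$. Each of $a_j$ and $a_j'$ is uniform on the $j$-th interval of $\mathcal B$, and $|a_j-a_j'|\le s/M-1$. Define
\[
\chi(g,y)=\phi\big(g,\ip ag+\one[y=1],y\big)-\phi\big(g,\ip{a'}g,y\big).
\]
Let $(g^1,y^1),\dots,(g^r,y^r)$ be independent copies of $(g,y)$. Since $r$ is even, Jensen's inequality gives
\begin{equation}\label{eq:moment}
\E_a\big(F_\phi(a)-\bar F_\phi(\mathcal B_{i+1}(a))\big)^r
\le\E_{a,a'}\big(\E_{g,y}\chi(g,y)\big)^r
=\E_{(g^t,y^t)_t}\,\E_{a,a'}\prod_{t=1}^r\chi(g^t,y^t).
\end{equation}

Fix the $r$ copies. Call an index $t$ \emph{isolated} if there is a coordinate $j(t)$ at which $g^t$ equals $1$ and all the other copies equal $0$. Choose one such coordinate for each isolated index, and condition on the pairs $(a_j,a_j')$ at all remaining coordinates. The factors of indices that are not isolated become constants of absolute value at most $2$. The factor of an isolated index $t$ depends only on the pair at $j(t)$, so these factors are independent. The conditional mean of such a factor has the form
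\[
\E_U\,\phi(g^t,U+\nu,y^t)-\E_U\,\phi(g^t,U+\nu',y^t).
\]
Here $U$ is uniform on an integer interval of size $s$, and the integers $\nu,\nu'$ satisfy
\[
|\nu-\nu'|\le(m-1)(s/M-1)+1\le\gamma s .
\]
The laws of $U+\nu$ and $U+\nu'$ have total variation distance at most $\gamma$, so this mean is at most $2\gamma$ in absolute value. If $\iota$ is the number of isolated indices, we conclude that
\[
\Big|\E_{a,a'}\prod_{t}\chi(g^t,y^t)\Big|\le2^r\gamma^{\iota}.
\]

We now average over the copies. Fix $A\subseteq\{1,\dots,r\}$. A given coordinate isolates some index of $A$ with probability $\frac{|A|}r(1-\frac1r)^{r-1}\ge\frac{|A|}{er}$, independently of the other coordinates. Since $r\le m/(3\ln M)$, the probability that no index of $A$ is isolated is at most
\[
\exp\Big(-\frac{|A|m}{er}\Big)\le M^{-|A|}\le\gamma^{|A|}.
\]
Summing over the possible sets $A$ of indices that are not isolated gives
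\[
\E\gamma^\iota\le\sum_A\gamma^{|A|}\gamma^{r-|A|}=(2\gamma)^r .
\]
Thus \eqref{eq:moment} is at most $(4\gamma)^r$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
Consider the execution in which every query receives its ideal answer. It agrees with the true execution up to and including the first bad query. So it suffices to bound the probability of a bad query in the ideal execution.

Condition on $\mathcal B_i(a)$. This fixes all answers before phase $i$ and leaves $a$ uniform in that box. An ideal answer takes one of at most $2/\tau+2\le3/\tau$ values. The queries that can be asked during phase $i$ therefore belong to a fixed set of size at most $\sum_{j<r}(3/\tau)^j\le(3/\tau)^r$. By Lemma \ref{lem:tail}, the probability that one of them is bad for $a$ is at most
\[
\Big(\frac{24\gamma}{\tau^2}\Big)^r\le\frac\tau{bm}.
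\]
A union bound over the $L\le bm$ phases proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
By \eqref{eq:count}, for large $C$ the learner makes at most $rL-1$ queries. Fix its coins. After it outputs $h$, append the query $\phi(x,y)=y\,h(x)$. This query has $\bar F_\phi(\mathcal B)=0$ for every box $\mathcal B$, and $F_\phi(a)=1-2\err(h)$. By Proposition \ref{prop:ideal}, with probability at least $1-\tau$ over $a$ it is not bad, and then $\err(h)\ge\frac12-\frac\tau4$. The error averaged over $a$ is therefore at least
\[
(1-\tau)\Big(\frac12-\frac\tau4\Big)\ge\frac12-\tau .
\]
The oracle for $D_a$ does not depend on the coins. Averaging over the coins and then fixing $a$ gives the required instance.
\end{proof}

\appendix

\section{Missing Proofs from Section \ref{sec:prelim}}\label{app:facts}

\begin{proof}[Proof of Fact \ref{fact:signs}]
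The variable $Y=\ip e\xi$ is symmetric, with $\E Y^2=1$ and $\E Y^4\le3$. The Paley--Zygmund inequality gives $\Pr[Y^2\ge\frac14]\ge(\frac34)^2/3=\frac3{16}$. By symmetry, $\Pr[Y\ge\frac12]\ge\frac3{32}$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:lattice}]
The first claim holds because $\det(W^\top W)$ is a positive integer. For the second, extend a basis of the lattice $V'\cap\Z^n$ to a basis of the vector space $V$, using $\dim V-\dim V'$ of the given integer vectors. These vectors generate a sublattice of full rank in $V\cap\Z^n$. After applying $B$, the parallelepiped that they span therefore has volume at least $\vol_B(V)$. Each added vector multiplies the volume by its distance from the span of the previous ones, which is at most $H$.
\end{proof}

\section{Missing Proof from Section \ref{sec:upper}}\label{app:boost}

\begin{proof}[Proof of Lemma \ref{lem:boost}]
Let $D$ be the instance and let $t$ be an odd integer. We compute $h_1,\dots,h_t$ in order. Let $e_j(x,y)$ be the number of hypotheses among $h_1,\dots,h_j$ that err on $(x,y)$. To obtain $h_{j+1}$, run the given learner on the distribution $D_j$ that is proportional to $\omega_jD$, where $\omega_j=2^{e_j-t}\in[2^{-t},1]$.

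The distribution $D_j$ has the same support as $D$, so it is a noiseless instance. The mean of a query $\phi$ under $D_j$ is $\E_D[\omega_j\phi]/\E_D[\omega_j]$, and the denominator is at least $2^{-t}$. Two queries to $D$ of tolerance $\tau2^{-t}/4$ therefore determine this mean to within $\tau$.

We have $\E_D2^{e_{j+1}}=(1+\err_{D_j}(h_{j+1}))\,\E_D2^{e_j}$. Taking expectations over the coins, one run at a time, shows that $\E_D2^{e_t}$ has mean at most $(5/4)^t$. The majority vote of $h_1,\dots,h_t$ errs only where $e_t\ge t/2$. Its expected error is thus at most $(5/(4\sqrt2))^t$, which is at most $\epsilon$ for some $t=O(\log\frac1\epsilon)$.
\end{proof}

\end{document}
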